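\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Limit behaviour of periodic measures under surjective cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under a cellular automaton, the Ces\`aro averages of the uniform measure on the configurations of period $n$ converge to a measure carried by the jointly periodic points. Boyle and Lee conjectured that for some surjective automaton these points are exponentially rare. We construct an explicit four-to-one automaton for which this is true provided that the order of $2$ modulo $6^m-1$ is at least $6^{0.96m}$ for all large $m$. This arithmetic hypothesis is unproved, so our proof of the conjecture is conditional. In the opposite direction we show, unconditionally, that almost all periodic configurations are jointly periodic when a surjective automaton is $\mu$-equicontinuous for the uniform measure.
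\end{abstract}

\tableofcontents

\section{Introduction}

A one-dimensional cellular automaton (CA) on $N$ symbols is a continuous map $\phi$ of the full shift that commutes with the shift. It is surjective exactly when it preserves the uniform Bernoulli measure $\lambda$ \cite{Hed}. On a ring of $n$ cells, however, a surjective CA may fail to be injective. The uniform measure on the ring then drifts towards the set $J_n(\phi)$ of configurations of spatial period $n$ that are also periodic in time.

Equicontinuity is one source of such configurations. Blanchard and Tisseur \cite{BT} proved that they are dense for surjective CA with equicontinuity points, and they studied Ces\`aro limits of measures under CA with equicontinuity points. Both results have been extended to the $\mu$-equicontinuous CA of Gilman \cite{Gil}, the first by Tisseur \cite{Tis} and the second by Garc\'{\i}a-Ramos \cite{GR}. Boyle and Kitchens \cite{BK} proved density for closing CA. Whether density holds for every surjective CA is a well known open problem \cite[Section 25]{Boy}.

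Boyle and Lee \cite{BL} made the problem quantitative. They defined
\[
\nu(\phi)=\limsup_{n\to\infty}|J_n(\phi)|^{1/n}
\]
and conjectured, from experiments, that $\nu(\phi)<N$ for some surjective CA. As they observe, any counterexample to density would have this property. They also show that $\nu(\phi)=N$ for surjective CA that are linear or have an equicontinuity point. The difficulty lies in treating every $n$. For instance, $x_i+x_{i+1}\bmod 2$ is nilpotent on rings of size $2^k$ \cite{MOW}, but half of the configurations on a ring of odd size are periodic.

Our main result, Theorem \ref{main}, reduces the conjecture of Boyle and Lee to a statement about multiplicative orders. The automaton runs the sum modulo $2$ along two lanes that have different numbers of registers per cell. If the lanes cross at two suitable places, they form a cycle whose length is divisible by a large power of $2$, whatever $n$ is. Keeping these crossings, and no others, for a time proportional to $n$ erases a positive fraction of the information in the lanes. The crossings are controlled by automata that multiply by a constant. When these have long cycles, the required pattern of crossings appears on all but an exponentially small fraction of the orbits.

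This falls short of an unconditional solution. We cannot prove the arithmetic hypothesis, and the density problem is not affected, since our automaton has dense periodic points.

Section 2 treats the opposite behaviour and is unconditional. We show that $|J_n(\phi)|/N^n\to1$ for surjective $\lambda$-equicontinuous CA (Theorem \ref{eq}), and Example \ref{ex} answers a question from \cite{GR}. Section 3 contains the construction.

\section{Equicontinuity and periodic points}

\subsection{Definitions}

Let $\mathcal A$ be a set of $N$ symbols and let $\sigma$ be the shift on $\mathcal A^{\Z}$, given by $(\sigma x)_i=x_{i+1}$. Every CA $\phi$ has a \textbf{radius} $r\ge1$, meaning that $(\phi x)_0$ depends only on $x_{[-r,r]}$. We write $P_n=\{x:\sigma^nx=x\}$, and we index the coordinates of its points by $\Z/n\Z$. The set of \textbf{jointly periodic points} of spatial period $n$ is
\[
J_n(\phi)=\{x\in P_n:\phi^tx=x\text{ for some }t\ge1\}.
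\]

Let $\lambda_n$ be the uniform measure on $P_n$. As $P_n$ is finite and invariant, the averages $\frac1T\sum_{t=1}^T\phi^t\lambda_n$ converge to a measure $\lambda_n^\infty$ carried by $J_n(\phi)$. Since $\phi$ permutes $J_n(\phi)$, each point of this set has limit mass at least $N^{-n}$. Hence the total variation distance is
\begin{equation}\label{tv}
\|\lambda_n^\infty-\lambda_n\|=1-|J_n(\phi)|/N^n .
\end{equation}

\begin{definition}[\cite{Gil}]
Let $C_k(x)$ be the set of points that agree with $x$ on $[-k,k]$. The \textbf{orbit ball} $O_r(x)$ is the set of $y$ with $\phi^ty\in C_r(\phi^tx)$ for all $t\ge0$. A CA is \textbf{$\mu$-equicontinuous} if, for $\mu$-almost every $x$ and every $r$,
\[
\lim_{k\to\infty}\mu\big(O_r(x)\mid C_k(x)\big)=1 .
\]
\end{definition}

\subsection{Measure theoretical equicontinuity}

The following proof uses the device, found in \cite{BT,Tis}, of cutting a configuration at two places that have the same history.

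\begin{theorem}\label{eq}
If $\phi$ is surjective and $\lambda$-equicontinuous, then $|J_n(\phi)|/N^n\to1$.
\end{theorem}

\begin{proof}
Let $r$ be a radius of $\phi$ and let $0<\varepsilon<1$. Choose $x$ and $k\ge r$ such that $O=O_r(x)$ and $C=C_k(x)$ satisfy $\lambda(O\mid C)>1-\varepsilon$. Since $\lambda$ is mixing for $\sigma$, for all large $n$ we have
\[
\lambda\big(O\cap\sigma^{-n}O\mid C\cap\sigma^{-n}C\big)>1-2\varepsilon .
\]
Let $\pi(y)$ be the point of $P_n$ that agrees with $y$ on $[0,n)$. For $n>2k+1$ the map $\pi$ sends $\lambda(\,\cdot\mid C\cap\sigma^{-n}C)$ to $\lambda_n(\,\cdot\mid C)$.

Let $y\in O\cap\sigma^{-n}O$. For every $t$, the point $\phi^ty$ has the same word on $[-r,r]$ as on $[n-r,n+r]$, so it agrees with $\pi(\phi^ty)$ on $[-r,n+r)$. By induction, $\phi^t\pi(y)=\pi(\phi^ty)$. Since $\phi$ preserves $\lambda$, Poincar\'e recurrence gives, for almost every $y$, some $t\ge1$ with $\pi(\phi^ty)=\pi(y)$. Then $\pi(y)\in J_n(\phi)$. It follows that $\lambda_n(C\setminus J_n(\phi))\le2\varepsilon\lambda(C)$ for large $n$.

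Let $F_n=\frac1n\sum_{i=0}^{n-1}1_C\circ\sigma^i$. Both $J_n(\phi)$ and $\lambda_n$ are $\sigma$-invariant, so
\[
\int_{P_n\setminus J_n(\phi)}F_n\,d\lambda_n\le2\varepsilon\lambda(C).
\]
Under $\lambda_n$ the function $F_n$ has mean $\lambda(C)$ and variance $O(1/n)$. Therefore $\limsup_n\lambda_n(P_n\setminus J_n(\phi))\le2\varepsilon$.
\end{proof}

Surjectivity is needed here, even if one assumes $\mu$-equicontinuity for all shift-invariant measures at once.

\begin{example}\label{ex}
On $\{0,1\}^{\Z}$ let $(\phi x)_i=x_{i-1}x_{i-2}$. Then $(\phi^tx)_0=\prod_{j=-2t}^{-t}x_j$, and $J_n(\phi)$ consists of the two constant points. It is shown in \cite{GR} that $\phi$ has no equicontinuity points and is $\mu$-equicontinuous under a summability condition on $\mu$. It is asked there whether a CA without equicontinuity points can be $\mu$-equicontinuous for every $\sigma$-invariant $\mu$. This same CA is.

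Indeed, for such $\mu$, almost every $x$ is either the constant point $1$ or has only finite runs of ones. Suppose the runs are finite and $(\phi^tx)_0=1$ for infinitely many $t$. Then infinitely many runs contain an interval of the form $[-2t,-t]$. If such a run ends at $-k<0$, then $t\ge k$, and the word $1^{k+1}0$ occupies $[-2k,-k+1]$. The cylinders of the words $1^{k+1}0$, placed at the origin, are disjoint, so their measures have sum at most $1$. By shift-invariance and the Borel--Cantelli lemma, almost surely only finitely many $k$ occur. Thus every cell is eventually constant almost surely. Almost sure eventual periodicity of every cell implies $\mu$-equicontinuity \cite[Section 2.3]{GR}.
\end{example}

\section{Limit behaviour}

\subsection{Multiplication automata}

Fix coprime integers $p,q\ge2$ and let $b=pq$. For a power $B=b^d$ with $d\ge1$, define a CA on $\{0,\dots,B-1\}^{\Z}$ by
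\[
(M_Bx)_i=(px_i\bmod B)+\lfloor px_{i+1}/B\rfloor .
\]
This is the classical automaton for multiplication by $p$ in base $B$ (see \cite{Kari}). The first term is a multiple of $p$ and the second is less than $p$, so both can be read from their sum. Hence $M_Bx$ determines each $px_i$. So $M_B$ is injective, and therefore bijective.

Put $Q=B^n-1$, and for $x\in P_n$ let
\[
v(x)=\sum_{i=0}^{n-1}x_iB^{n-1-i}\in\Z/Q\Z .
\]
Then $v(M_Bx)=pv(x)$ and $v(\sigma x)=Bv(x)$. The constant point $B-1$ is fixed by $M_B$, and $v$ maps the rest of $P_n$ bijectively onto $\Z/Q\Z$. So the order of $M_B$ on $P_n$ is $\ord_Q(p)$, the multiplicative order of $p$ modulo $Q$.

\begin{lemma}\label{persist}
If $x_{i+1}=\dots=x_{i+g}=0$ with $g\ge1$, then $(M_B^tx)_i=p^tx_i\bmod B$ for $0\le t\le dg$. In particular, during this time the digit at $i$ stays zero if $x_i=0$, and stays nonzero if $x_i=1$.
\end{lemma}

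\begin{proof}
Let $\tau(y)=\sum_{j\ge1}y_{i+j}B^{-j}$. The carries telescope, giving $\tau(M_By)=p\tau(y)-\lfloor py_{i+1}/B\rfloor$. If $p\tau(y)<1$, the last term vanishes, so $\tau(M_By)=p\tau(y)$ and $(M_By)_i=py_i\bmod B$. Now use induction and the bound $p^{dg}\tau(x)\le p^{dg}B^{-g}<1$. Finally, $B$ does not divide $p^t$, because $q$ does not.
\end{proof}

\begin{definition}
Let $0<\delta\le1$. A positive integer $m$ is \textbf{$\delta$-good} if $\ord_D(p)\ge b^{\delta m}$ for every divisor $D$ of $b^m-1$ with $D\ge b^{m/20}$. \textbf{Hypothesis $H(p,q)$} states that, for some $\delta$, all large $m$ are $\delta$-good.
\end{definition}

\begin{remark}\label{suff}
If $D$ divides $Q$, the kernel of $(\Z/Q\Z)^*\to(\Z/D\Z)^*$ has at most $Q/D$ elements, so $\ord_D(p)\ge\ord_Q(p)\,D/Q$. Hence $m$ is $\delta$-good whenever
\[
\ord_{b^m-1}(p)\ge b^{(19/20+\delta)m}.
\]
The hypothesis in the abstract is the case $p=2$, $q=3$, $\delta=1/100$. One expects it to hold because, under the generalized Riemann hypothesis, almost every modulus $Q$ coprime to $p$ has $\ord_Q(p)=Q^{1-o(1)}$ \cite{Kur}. See \cite{Pol} for recent work on moduli with small order. These results say nothing about the particular moduli $b^m-1$, for which we know no exponential lower bound.
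\end{remark}

The next lemma turns long cycles into the appearance of prescribed words. The use of exponential sums to study the digits of periodic fractions is classical \cite{Kor}. Here a second moment suffices.

\begin{lemma}\label{hit}
Let $B=b^d$, suppose that $dn$ is $\delta$-good, and let $T$ be a positive integer. Let $I\subset\Z/n\Z$ be a union of three nonempty intervals with $|I|\le n/4$, and let $w\in\{0,1\}^I$. The proportion of $x\in P_n$ such that $(M_B^{sT}x)_I\ne w$ for all $s\ge0$ is at most
\[
T\,B^{2|I|-\delta n}(2+n\log B)^6+2B^{-3n/10}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the indicator of $E=\{v(x):x_I=w\}\subset\Z/Q\Z$, and let
\[
\hat f(h)=\frac1Q\sum_yf(y)e^{-2\pi ihy/Q},\qquad \alpha=\hat f(0)=\frac{B^{n-|I|}}{Q}\ge B^{-|I|}.
\]
We need two bounds on $\hat f$.

Prescribing the digits on an interval that starts at $a$ confines $B^av(x)$ to an interval of residues. The indicator of an interval of residues has Fourier coefficients of modulus at most $1/(2|h|)$ for $0<|h|\le Q/2$, so the sum of all their moduli is at most $2+\log Q$. This sum is unchanged by dilation by a unit, and it is submultiplicative under products of functions. Since $f$ is a product of three such indicators,
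\begin{equation}\label{wiener}
\sum_h|\hat f(h)|\le(2+n\log B)^3 .
\end{equation}

The complement of $I$ contains an interval of length $R\ge n/4$. Varying the digits in this interval partitions $E$ into progressions $\{y+B^cj:0\le j<B^R\}$ with a common $c$. For $h\ne0$ let $D(h)=Q/\gcd(h,Q)$. As $B$ is a unit modulo $Q$, the fraction $hB^c/Q$ has reduced denominator $D(h)>1$. Summing the geometric series on each progression gives $|\hat f(h)|\le\alpha D(h)B^{-R}$. At most $B^{n/10}$ residues $h$ have $D(h)<B^{n/20}$, and so
\begin{equation}\label{small}
\sum_{h\ne0,\ D(h)<B^{n/20}}|\hat f(h)|^2\le\alpha^2B^{n/10}B^{n/10}B^{-n/2}=\alpha^2B^{-3n/10}.
\end{equation}

Let $\Gamma$ be the group of units generated by $p^T$, and let $F(y)=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}f(\gamma y)$. Then $F$ has mean $\alpha$, and $\hat F(h)$ is the average of $\hat f$ over the orbit $\Gamma h$. By Parseval's identity,
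\[
\operatorname{Var}F=\sum_{\Omega}\frac1{|\Omega|}\Big|\sum_{h\in\Omega}\hat f(h)\Big|^2,
\]
where $\Omega$ runs over the nonzero orbits of $\Gamma$. The function $D(h)$ has a constant value $D$ on each orbit. By the Cauchy--Schwarz inequality and \eqref{small}, the orbits with $D<B^{n/20}$ contribute at most $\alpha^2B^{-3n/10}$. Every other orbit has size
\[
\ord_D(p^T)\ge\ord_D(p)/T\ge B^{\delta n}/T,
\]
because $dn$ is $\delta$-good. By \eqref{wiener}, these orbits contribute at most $TB^{-\delta n}(2+n\log B)^6$.

Apart from the constant point $B-1$, the points to be counted are those with $F(v(x))=0$. By Chebyshev's inequality their proportion is at most $\alpha^{-2}\operatorname{Var}F$. The constant point adds $B^{-n}$.
\end{proof}

\subsection{Two lanes}

Give each cell $i$ three \textbf{registers} $(i,1),(i,2),(i,3)$, each holding an element of $\mathbb F_2$. The registers $(i,1)$ form the first lane and the others form the second. A sequence $u\in\{0,1\}^{\Z}$ marks the places where the lanes cross. It defines a permutation $s_u$ of the registers by $s_u(i,2)=(i,3)$ and
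\[
\begin{array}{lll}
s_u(i,1)=(i+1,1),&s_u(i,3)=(i+1,2)&\text{if }u_{i+1}=0,\\[2pt]
s_u(i,1)=(i+1,2),&s_u(i,3)=(i+1,1)&\text{if }u_{i+1}=1.
\end{array}
\]
For $z:\Z\times\{1,2,3\}\to\mathbb F_2$, put
\[
L_uz=z+z\circ s_u .
\]
The permutation $s_u$ has two orbits, both infinite, and along each of them $L_u$ adds consecutive values. So $L_u$ is linear, surjective and exactly four-to-one.

For $n\ge8$, let $\ell$ be the power of $2$ with $n/4<\ell\le n/2$, and choose an integer $a$ such that
\[
n/4\le a<3n/4\qquad\text{and}\qquad\ell\mid n+a .
\]
This is possible because the range for $a$ has length $n/2\ge\ell$. Let $u^*$ be the sequence of period $n$ that is $1$ at $0$ and $a$ and is $0$ elsewhere.

\begin{lemma}\label{rank}
On the $3n$-dimensional space of those $z$ that have period $n$, the map $L_{u^*}^{\ell}$ has rank at most $3n-\ell$.
\end{lemma}

\begin{proof}
Modulo $n$, the permutation $s=s_{u^*}$ has the cycle
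\[
(a,1),\dots,(n-1,1),\ (0,2),(0,3),\dots,(a-1,2),(a-1,3)
\]
of length $n+a$. Since $\ell$ is a power of $2$, we have $L_{u^*}^\ell z=z+z\circ s^\ell$. So the kernel contains every function supported on this cycle that is invariant under $s^\ell$. As $\ell$ divides $n+a$, these functions form a space of dimension $\ell$.
\end{proof}

\subsection{Behaviour of $\lambda_n^\infty$}

We now define the automaton. Given $0<\delta\le1$, let $K=\lceil12/\delta\rceil$ and
\[
B_j=b^{K^j}\qquad(1\le j\le2K).
\]
Consider configurations $x=(x^{(1)},\dots,x^{(2K)})$ whose $j$th layer has digits in $\{0,\dots,B_j-1\}$. Let $G$ act on layer $j$ by $M_{B_j}$ if $j\le K$, and by the mirror image of $M_{B_j}$ (its conjugate by $i\mapsto-i$) if $j>K$. Lemmas \ref{persist} and \ref{hit} apply to the mirror images with left and right exchanged.

Let $u(x)_i=1$ if all $2K$ digits $x_i^{(j)}$ are nonzero, and let $u(x)_i=0$ otherwise. Define
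\[
\phi_\delta(x,z)=\big(Gx,\ L_{u(x)}z\big).
\]
This is a CA on $N=8B_1\cdots B_{2K}$ symbols. Since $G$ is bijective, $\phi_\delta$ is surjective and exactly four-to-one.

\begin{proposition}\label{window}
Let $n$ be large enough in terms of $p,q,\delta$, and suppose that $K^jn$ is $\delta$-good for $1\le j\le2K$. For all but a proportion $2^{-n}$ of the configurations $x$ of period $n$, there is $t_*\ge0$ such that
\[
u(G^tx)=u^*\qquad\text{for }t_*\le t<t_*+\ell .
\]
\end{proposition}

\begin{proof}
Let $g=\lceil n/(2K)\rceil$, so that $K^jg\ge\ell$ for all $j\ge1$. Split $\Z/n\Z$ into nonempty intervals $A_1,\dots,A_K$ of length at most $\lceil n/K\rceil$. For $1\le j\le K$ put
\[
I_j=(A_j\cup\{0,a\})+[0,g],\qquad I_{K+j}=(A_j\cup\{0,a\})+[-g,0].
\]
Each of these $2K$ sets is a union of three intervals. For large $n$ we have
\[
|I_j|\le\frac{5n}{2K}+6\le\frac{\delta n}{4}\qquad\text{and}\qquad2g<\frac n4 .
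\]
Call layer $j$ \emph{ready} if it agrees with $u^*$ on $I_j$.

Suppose that all layers are ready at time $t_*$. The sites $0$ and $a$ are at least $n/4$ apart in both directions. At either of them, each layer has the digit $1$, followed by $g$ zeros if $j\le K$ and preceded by $g$ zeros if $j>K$. By Lemma \ref{persist}, all these digits stay nonzero for $\ell$ steps.

Now take any other site $i$, say $i\in A_j$. Since $2g<n/4$, at least one of $[i,i+g]$ and $[i-g,i]$ avoids $\{0,a\}$. By Lemma \ref{persist}, the digit at $i$ stays zero for $\ell$ steps, in layer $j$ in the first case and in layer $K+j$ in the second. Thus $u(G^tx)=u^*$ for $t_*\le t<t_*+\ell$.

It remains to find a time at which all layers are ready. We treat the layers in order. Let $T_j$ be the product of the orders of the first $j-1$ layer maps on configurations of period $n$, with $T_1=1$. Then
\[
T_j\le\prod_{i<j}B_i^{\,n}\le B_j^{\,n/(K-1)}\le B_j^{\,\delta n/4}.
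\]
Choose $x$ uniformly and put $t_0=0$. Suppose we have found a time $t_{j-1}$, depending only on the first $j-1$ layers, at which these layers are ready. They are then ready at every time $t_{j-1}+sT_j$ with $s\ge0$.

Conditionally on those layers, layer $j$ at time $t_{j-1}$ is uniformly distributed, because it starts independently of them and evolves by a bijection. Apply Lemma \ref{hit} with $d=K^j$ and $T=T_j$. The probability that layer $j$ is ready at none of the times $t_{j-1}+sT_j$ is at most
\[
B_j^{-\delta n/4}(2+n\log B_j)^6+2B_j^{-3n/10}.
\]
Outside this event, let $t_j$ be the first of these times at which layer $j$ is ready. Both $B_j^{\delta/4}$ and $B_j^{3/10}$ are at least $6^3$, so for large $n$ the $2K$ probabilities of failure have sum less than $2^{-n}$. Take $t_*=t_{2K}$.
\end{proof}

\begin{theorem}\label{main}
Let $n$ be large enough in terms of $p,q,\delta$, and suppose that $K^jn$ is $\delta$-good for $1\le j\le2K$. Then
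\[
|J_n(\phi_\delta)|\le2^{1-n/4}N^n .
\]
In particular, if $H(p,q)$ holds for a single pair of coprime integers $p,q\ge2$, then there is a surjective CA $\phi$ on $N$ symbols with $\nu(\phi)\le2^{-1/4}N$, and the conjecture of Boyle and Lee is true.
\end{theorem}

\begin{proof}
Let $x$ satisfy the conclusion of Proposition \ref{window}. Choose $T\ge t_*+\ell$ such that $\phi_\delta^T$ fixes every point of the finite set $J_n(\phi_\delta)$. If $(x,z)\in J_n(\phi_\delta)$, then
\[
z=L_{u(G^{T-1}x)}\cdots L_{u(Gx)}L_{u(x)}\,z .
\]
This product does not depend on $z$, and $\ell$ consecutive factors in it are equal to $L_{u^*}$. By Lemma \ref{rank}, its rank is at most $3n-\ell$, whatever the other factors are. So at most a proportion $2^{-\ell}<2^{-n/4}$ of the points of period $n$ over $x$ are jointly periodic.

The remaining $x$ form a proportion at most $2^{-n}$. Hence $|J_n(\phi_\delta)|/N^n\le2^{-n/4}+2^{-n}\le2^{1-n/4}$. Under $H(p,q)$, with the corresponding $\delta$, this holds for all large $n$.
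\end{proof}

\begin{remark}
A constant-to-one CA is closing (see \cite[Section 2]{BL}), so the jointly periodic points of $\phi_\delta$ are dense by \cite{BK}. Every point $(x,0)$ of period $n$ is jointly periodic, so $\nu(\phi_\delta)\ge N/8$. The example therefore leaves open the question from \cite{BL} of whether $\nu(\phi)\ge\sqrt N$ for all surjective CA.
\end{remark}

Using \eqref{tv} and Remark \ref{suff}, we can state Theorems \ref{eq} and \ref{main} in terms of limit measures.

\begin{corollary}
For a CA, let $\lambda_n^\infty$ be the Ces\`aro limit of the uniform measure $\lambda_n$ on the configurations of period $n$.
\begin{itemize}
\item If the CA is surjective and $\lambda$-equicontinuous, then $\|\lambda_n^\infty-\lambda_n\|\to0$.
\item Suppose there are coprime $p,q\ge2$ and $\theta>19/20$ such that $\ord_{(pq)^m-1}(p)\ge(pq)^{\theta m}$ for all large $m$. Then there is a surjective CA with dense periodic points for which $\|\lambda_n^\infty-\lambda_n\|\ge1-2^{1-n/4}$ for all large $n$.
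\end{itemize}
\end{corollary}

\end{document}
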